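\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,geometry}
\usepackage[T1]{fontenc}

\newtheorem*{TheoA}{Theorem A}
\newtheorem*{TheoB}{Theorem B}
\newtheorem*{TheoC}{Theorem C}
\newtheorem{Lemm}{Lemma}
\newtheorem{Propo}{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\d{\delta}
\def\t{\theta}
\def\br{\bar\rho}
\def\Ga{\Gamma}
\def\La{\Lambda}
\def\eps{\varepsilon}
\def\pb{\mathbb{P}}
\def\esp{\mathbb{E}}
\def\rl{\mathbb{R}}

\begin{document}

\title{Persistence of autoregressive chains near the unit root}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An autoregressive chain of order one with drift $\t<1$ stays positive with an exponentially small probability, whereas for the random walk $\t=1$ this probability decays like a power. We describe the transition for all innovations attracted to a strictly $\a$-stable law with positivity parameter $\rho\in(0,1)$. The exponential rate is equivalent to $\a(1-\rho)(1-\t)$. This proves a conjecture of Mendon\c{c}a and Smii on stable innovations, and shows that the answer is universal. We also give an equivalent of the persistence probabilities which is uniform in time. For stable innovations we compute the second term of the rate, which changes form at $\a=1$ and involves $\zeta(1-1/\a)$ when $\a>1$.
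\end{abstract}

\maketitle

\section{Introduction and presentation of the results}

Let $\{X_n\}_{n\ge1}$ be independent copies of a real random variable $X$, with partial sums $S_n$. For $\t\in(0,1]$, consider the chain
$$Z_0=0,\qquad Z_n=\t Z_{n-1}+X_n,$$
its exit time $\tau_\t=\inf\{n\ge1,\ Z_n\le0\}$ and its persistence probabilities $p_n(\t)=\pb[\tau_\t>n]$. These are supermultiplicative in $n$, so that the persistence exponent
$$\La(\t)=-\lim_{n\to\infty}\frac1n\log p_n(\t)$$
exists. If $X$ is unbounded above, the exponent is the same from every starting point $x\ge0$, because the chain is monotone in its starting point and can exceed $x$ in one step. We refer to \cite{HKW} for the theory at fixed $\t$ and to \cite{AS} for a survey. The exponent is rarely explicit, and no closed formula is known even for Gaussian innovations \cite{MBE}.

We are interested in the limit $\t\uparrow1$, and we set
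$$\d=-\log\t\qquad\mbox{and}\qquad m=\lfloor1/\d\rfloor.$$
Our standing assumption is the following.

\medskip
\noindent{\bf (H)} \emph{There is a sequence $a_n\uparrow\infty$ such that $S_n/a_n$ converges in law to $L_1$, where $L$ is a strictly $\a$-stable L\'evy process with $\a\in(0,2]$ and $\rho=\pb[L_1>0]\in(0,1)$.}
\medskip

No density is required. Every non-degenerate centered law with finite variance satisfies (H), with $\a=2$ and $\rho=1/2$. We write
$$\br=1-\rho\qquad\mbox{and}\qquad\b=\a\br,$$
and recall that $\b\le1$. Under (H), the sequences $a_n$ and $p_n(1)$ are regularly varying with indices $1/\a$ and $-\br$, see Section 8.9 in \cite{BGT}.

When $X$ is itself stable, $Z$ is a stable Ornstein-Uhlenbeck process observed on a grid, and under continuous observation the exponent would be $\b\d$. For symmetric stable innovations, Mendon\c{c}a and Smii \cite{MS} proved that $\La(\t)/\d$ has a limit in $(0,\a/2]$, and they conjectured that this limit is $\a/2$. They also obtained $\La(\t)\asymp\d$ and $\La(\t)\le\b\d$ for asymmetric laws with $\a\ne1$. The limit was known for Gaussian innovations \cite{FFM}, see also \cite{AB}, and it was left open for every $\a<2$. The difficulty is that the process may cross zero and come back between two observations. Our first result gives the limit, for the whole domain of attraction.

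\begin{TheoA}
Under {\rm (H)}, one has $\La(\t)\sim\a(1-\rho)(1-\t)$ as $\t\uparrow1$.
\end{TheoA}

In particular $\La(\t)\sim1-\t$ for all centered innovations with finite variance. The theorem also covers the Cauchy laws with drift, which are treated only conditionally in \cite{MS}.

The starting point of the proof is the Baxter-Spitzer factorization of Donnart and Simon \cite{DS}, found earlier for symmetric innovations in \cite{ABKS}. It says that $\{p_n(\t)\}$ is the renewal sequence of a first passage time for the dual chain with drift $1/\t$. Hence $e^{\La(\t)}$ should be the point where the generating function of that time equals one. We read the factorization as the law of the position of a maximum. The dual generating function is then determined, up to a normalization which does not move the root, by the ordinary invariance principle and the arcsine law. No estimate of the unobserved crossings is needed.

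\medskip

The same renewal structure shows how the power decay turns into the exponential one.

\begin{TheoB}
Under {\rm (H)}, as $\t\uparrow1$ and uniformly in $n\ge1$,
$$p_n(\t)\,\sim\,p_{n\wedge m}(1)\left(\frac{\a\d\,(n\wedge m)}{1-\t^{\a n}}\right)^{1-\rho}e^{-n\La(\t)}.$$
Moreover,
$$\esp[\tau_\t]\,\sim\,\frac{\pi}{\a^{\rho}\sin(\pi\rho)}\,\frac{p_m(1)}{\d}\cdot$$
\end{TheoB}

If $X$ is symmetric without atoms, then $p_n(1)\sim(\pi n)^{-1/2}$ by the Sparre Andersen theorem, and the second estimate reads $\esp[\tau_\t]\sim\sqrt{\pi/(\a\d)}$. The mean was computed exactly for bi-exponential innovations in Section 4.2 of \cite{DS}, where an extension of its asymptotics to a class of centered laws is also reported.

\medskip

Our last result measures the effect of the unobserved crossings when the innovations are stable.

\begin{TheoC}
Assume that $X$ is strictly $\a$-stable with $\rho\in(0,1)$, and that $\rho=1/2$ if $\a=1$. Then, as $\t\uparrow1$,
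$$\a(1-\rho)\,\d-\La(\t)\,\sim\,
\begin{cases}
\dfrac{\a^{1/\a}\,|\zeta(1-1/\a)|\,\sin^2(\pi\rho)}{\pi\sin(\pi/\a)}\;\d^{1+1/\a}&\mbox{if }1<\a\le2,\\[3mm]
\dfrac{1}{2\pi^2}\;\d^2\log(1/\d)&\mbox{if }\a=1,\\[3mm]
\dfrac{\a\,\sin(\pi\a\rho)\sin(\pi\a\br)}{2\pi\sin(\pi\a)}\;\d^2&\mbox{if }0<\a<1,
\end{cases}$$
where $\zeta$ is the Riemann zeta function.
\end{TheoC}

For Gaussian innovations this gives
$$\La(\t)=\d+\frac{\sqrt2\,\zeta(1/2)}{\pi}\,\d^{3/2}+o(\d^{3/2}).$$
The Gaussian sampling correction was studied in the physics literature \cite{MBE}, and its form is the one suggested by Siegmund's corrected diffusion approximation \cite{Sieg}. We know of no earlier proof. Zeta values are familiar in the discretization error of a supremum over a bounded time interval \cite{AGP,BI}. Theorem C concerns an infinite horizon, and it will follow from an exact identity obtained by integrating the harmonic function of the random walk against a quasi-stationary law of the chain.

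Throughout, $\d\le1/2$, we often drop $\t$ from the notation, and $C$ denotes a constant independent of $\d$ which may change from line to line. We set $b=a_m$ and $S_n^*=\max_{k\le n}|S_k|$.

\section{The exponent to first order}

\subsection{The factorization}
Introduce the damped walk
$$D_0=0,\qquad D_n=\sum_{k=1}^n\t^{k-1}X_k.$$
Let $M_n=\max_{0\le k\le n}D_k$, and let $G_n$ be the first index at which this maximum is attained. For $x\ge0$ set $\sigma_x=\inf\{n\ge1,\ D_n>x\}$, and write
$$\sigma=\sigma_0,\qquad r_n=\pb[\sigma>n],\qquad f_n=\pb[\sigma=n].$$
We will use the power series
$$\varphi(z)=\sum_{n\ge0}p_nz^n\qquad\mbox{and}\qquad F(z)=1-\sum_{n\ge1}f_nz^n=(1-z)\sum_{n\ge0}r_nz^n.$$
For $X$ without atoms, the identity $\varphi F=1$ below is Theorem A in \cite{DS}. We need a version which keeps track of the maximum, and we obtain it by the classical time reversal for random walks, see Chapter XII in \cite{Feller}.

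\begin{Lemm}\label{Fact}
For $0\le j\le n$ and every Borel set $B$,
\begin{equation}\label{Arg}
\pb[G_n=j,\ M_n\in B]=\pb[\tau>j,\ Z_j\in B]\,r_{n-j}.
\end{equation}
Consequently $\varphi(z)F(z)=1$, and for all $x\ge0$ one has the identity of power series
\begin{equation}\label{Green}
\sum_{j\ge0}z^j\,\pb[\tau>j,\ Z_j>x]=\varphi(z)\,\esp[z^{\sigma_x};\,\sigma_x<\infty].
\end{equation}
\end{Lemm}

\begin{proof}
The event $\{G_n=j\}$ is the intersection of $\{D_j>D_i,\ 0\le i<j\}$ and $\{D_i\le D_j,\ j<i\le n\}$, which depend on disjoint sets of innovations. Let $Z'$ be the chain driven by $X_j,X_{j-1},\dots,X_1$. Then $D_j-D_i=\t^iZ'_{j-i}$ for $0\le i\le j$. Hence the first event is $\{Z_1'>0,\dots,Z'_j>0\}$, and $D_j=Z_j'$. The second event has probability $r_{n-j}$, because $\{\t^{-j}(D_{j+i}-D_j)\}_{i\ge0}$ is a copy of $D$. This proves \eqref{Arg}.

Summing over $j$ with $B=\rl$ gives $\sum_jp_jr_{n-j}=1$, that is $\varphi F=1$. Summing with $B=(x,\infty)$ gives \eqref{Green}, since $\{M_n>x\}=\{\sigma_x\le n\}$.
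\end{proof}

\subsection{An exponential estimate}
Summation by parts gives
\begin{equation}\label{Abel}
D_n=\t^nS_n+(1-\t)\sum_{k=1}^n\t^{k-1}S_k.
\end{equation}
By Skorokhod's invariance principle and the continuous mapping theorem, $\{D_{\lfloor t/\d\rfloor}/b\}_{t\ge0}$ converges in law for the $J_1$ topology to $\{\int_0^te^{-s}dL_s\}_{t\ge0}$. By strict stability, this can be written
\begin{equation}\label{Inv}
\{D_{\lfloor t/\d\rfloor}/b\}_{t\ge0}\ \Longrightarrow\ \{L_{u(t)}\}_{t\ge0},\qquad u(t)=\frac{1-e^{-\a t}}{\a}\cdot
\end{equation}

For $0<\g<\a$ the moments $\esp[|S_n/a_n|^\g]$ are bounded, see Lemma 5.2.2 in \cite{IL}. By Etemadi's maximal inequality, so are the moments of $S_n^*/a_n$. Now \eqref{Abel} gives $|D_k|\le S_k^*$. Cutting time into blocks of length $m$, we see that $D^*=\sup_n|D_n|$ is at most $\sum_{j\ge0}e^{-j/2}\Delta_j$, where the $\Delta_j$ are copies of $S_m^*$. Therefore
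\begin{equation}\label{Mom}
\sup_n\esp[(S_n^*/a_n)^\g]<\infty\quad\mbox{and}\quad\sup_\d\esp[(D^*/b)^\g]<\infty,\qquad0<\g<\a.
\end{equation}

Since $\b<\a$ and $\b\le1$, we can fix once and for all three numbers
$$\b<\g<\g_1<\g_2<\min\Big(\a,\,1+\frac{\b}{1+\a}\Big).$$
Set $\phi(y)=(1+y)^{-\g_1}$.

\begin{Lemm}\label{Tail}
For all small enough $\d$, all $y\ge0$ and all $n\ge0$,
\begin{equation}\label{T1}
\pb[n<\sigma_{by}<\infty]\le C\,\phi(y)\,e^{-\g\d n}.
\end{equation}
Moreover, $\pb[n<\sigma<\infty]\le C\,r_m\,e^{-\g\d n}$ for all $n\ge m$.
\end{Lemm}

\begin{proof}
The process $Y_n=\t^{-n}(y-D_n/b)$ is the Markov chain $Y_n=(Y_{n-1}-X_n/b)/\t$ started from $y$, and $\sigma_{by}$ is its first entrance time into $(-\infty,0)$. The second assertion therefore follows from the first by the Markov property at time $m$. By \eqref{Mom} we have $\pb[\sigma_{by}<\infty]\le C\phi(y)$. So \eqref{T1} follows by iteration once we find $T\ge1$ such that, with $k=\lfloor T/\d\rfloor$,
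\begin{equation}\label{Lyap}
\esp[\phi(Y_k);\,\sigma_{by}>k]\le e^{-\g T}\phi(y)
\end{equation}
for all $y\ge0$ and all small enough $\d$.

We first consider the limit process. Let $v=u(T)\in[u(1),1/\a]$, $\xi=y-L_v$ and $A=\{\sup_{[0,v]}L\le y\}$. For $\eps\le1$ we claim that
$$\pb[A,\,\xi\le\eps]\le C\eps^{1+\b}\qquad\mbox{and}\qquad\pb[A,\,\xi\le\eps]\le C\eps(1+y)^{-1-\a},$$
with $C$ independent of $T$ and $y$. The second bound comes from the tail of the stable density. For the first, the event forces $\sup_{[v/2,v]}L-L_v\le\eps$. This depends only on the increments after time $v/2$. By time reversal and Proposition VIII.2 in \cite{Bertoin}, it has probability at most $C\eps^\b$. Given these increments, $L_{v/2}$ must lie in a prescribed interval of length $\eps$, which has probability at most $C\eps$. This proves the claim.

A geometric mean of the two bounds gives
$$\pb[A,\,\xi\le\eps]\le C\eps^{1+\b/(1+\a)}(1+y)^{-\a},$$
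so that $\esp[\xi^{-\g_1};A,\,\xi\le1]\le C\phi(y)$. We also have $\esp[\xi^{-\g_1};\xi>1]\le C\phi(y)$, because $\pb[L_v>y/2]\le C(1+y)^{-\a}$. Hence
$$J(y):=\esp[\phi(e^T\xi);A]\le Ce^{-\g_1T}\phi(y).$$
Fix $T$ so large that $J\le\frac12e^{-\g T}\phi$ and $(8e^{-T})^{\g_1}\le\frac12e^{-\g T}$.

If $y\ge1$ and $D^*\le by/2$, then $Y_k\ge e^Ty/4$, whence $\phi(Y_k)\le(8e^{-T})^{\g_1}\phi(y)$. By \eqref{Mom}, the left-hand side of \eqref{Lyap} is thus at most $\frac12e^{-\g T}\phi(y)+Cy^{-\g_2}$. This proves \eqref{Lyap} for $y\ge y_0$, with $y_0$ independent of $\d$.

Finally, if $\d\to0$ and $y\to y'\in[0,y_0]$, then \eqref{Inv} and the portmanteau theorem show that the upper limit of the left-hand side of \eqref{Lyap} is at most $J(y')\le\frac12e^{-\g T}\phi(y')$. By compactness, \eqref{Lyap} holds on $[0,y_0]$ for all small enough $\d$.
\end{proof}

\subsection{Proof of Theorem A}
Set
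$$\Phi(s)=\frac{\a\,\Ga(1-s/\a)}{\Ga(\rho)\,\Ga(\br-s/\a)}\qquad\mbox{and}\qquad c_\d=\frac{F(e^{-\d})}{\Phi(-1)}\cdot$$
The function $\Phi$ is holomorphic on $\{\Re s<\a\}$. Its only zero there is $\b$, with $\Phi'(\b)=-1$. By the beta integral,
\begin{equation}\label{Beta}
\frac1{\Phi(s)}=\int_0^\infty e^{(s-\b)t}(1-e^{-\a t})^{-\br}\,dt,\qquad\Re s<\b.
\end{equation}

\begin{Propo}\label{Main}
As $\d\to0$, one has $F(e^{\d s})/c_\d\to\Phi(s)$ locally uniformly on $\{\Re s<\g\}$.
\end{Propo}

\begin{proof}
Let $N$ be independent of the innovations, with $\pb[N=n]=(1-e^{-\d})e^{-\d n}$. By Lemma \ref{Fact}, for $q\ge0$,
\begin{equation}\label{Ratio}
\esp[e^{-q\d G_N}]=\frac{F(e^{-\d})}{F(e^{-\d(1+q)})}\cdot
\end{equation}

The supremum of $L$ over $[0,v]$ is almost surely reached, possibly as a left limit, at a unique time. This time has the generalized arcsine density $\frac{\sin\pi\rho}{\pi}x^{-\br}(v-x)^{-\rho}$, see Theorem VI.13 in \cite{Bertoin}. By \eqref{Inv}, $\d G_N$ therefore converges in law to the position $G$ of the supremum of $L\circ u$ over $[0,\mathbf e]$, where $\mathbf e$ is an independent unit exponential time.

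Since $u(t)-u(x)=e^{-\a x}u(t-x)$ and $u'(x)=e^{-\a x}$, the density of $G$ given $\mathbf e=t$ is
$$\frac{\sin\pi\rho}{\pi}\;e^{-\b x}u(x)^{-\br}\,u(t-x)^{-\rho},\qquad0<x<t.$$
Integrating in $t$, we see that the density of $G$ is proportional to $e^{-(1+\b)x}(1-e^{-\a x})^{-\br}$. By \eqref{Beta}, the quotient \eqref{Ratio} tends to $\Phi(-1)/\Phi(-1-q)$. This is the required convergence for real $s\le-1$.

By Vitali's theorem, it remains to bound the derivatives. Let $\Re s\le\g_0$ with $0<\g_0<\g$. Using Lemma \ref{Tail} on the blocks $(jm,(j+1)m]$ for $j\ge1$, we get
$$\Big|\frac{d}{ds}F(e^{\d s})\Big|\le\d\sum_{n\ge1}nf_ne^{\g_0\d n}\le C\d\sum_{n\le m}r_n+Cr_m\le C\d\sum_{n\le m}r_n.$$
On the other hand,
$$F(e^{-\d})=(1-e^{-\d})\sum_{n\ge0}r_ne^{-\d n}\ge\frac{\d}{2e}\sum_{n\le m}r_n.$$
The derivative is thus at most $Cc_\d$ in modulus.
\end{proof}

We can now finish the proof. The function $s\mapsto F(e^{\d s})$ is strictly decreasing on $(-\infty,\g)$, and $\Phi$ changes sign at $\b$. So for small $\d$ the former has a unique zero $s_\d$, and $s_\d\to\b$. For $|z|<e^{\d s_\d}$ one has $|1-F(z)|<1$. Hence $\varphi=1/F$ is holomorphic in this disc, and it blows up at $e^{\d s_\d}$. The radius of convergence of $\varphi$ being $e^\La$, we obtain $\La=\d s_\d\sim\b\d$.
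\qed

\section{The transition in time}

\subsection{Comparison with the random walk}
The next lemma will identify the normalization $c_\d$. Write $\bar\tau=\tau_1$ and $\bar p_n=p_n(1)$.

\begin{Lemm}\label{Short}
If $\d\to0$ and $n\d\to0$, then $p_n/\bar p_n\to1$.
\end{Lemm}

\begin{proof}
The identity $S_k=Z_k+(1-\t)\sum_{j<k}Z_j$ shows that $\tau\le\bar\tau$, and that $S_k\le\d kS_k^*$ on $\{\tau=k\}$. For fixed $l$, continuity in $\t$ gives $\pb[\tau\le l,\ \tau<\bar\tau]\to0$. This settles the case of bounded $n$, so we may suppose $n\to\infty$.

Choose $j_0$ and $c_0>0$ such that $\pb[S_j\ge a_j]\ge c_0$ for $j\ge j_0$. For $y\ge0$, let $j=j(y)$ be the least integer $j\ge j_0$ with $a_j\ge y$, and set $v(y)=1/\bar p_{j(y)}$. The function $v$ is non-decreasing and regularly varying with index $\b$, and $v(a_l)\le1/\bar p_l$ for $l\ge j_0$. Let $\pb_y$ refer to the walk started from $y$. By the Markov property and Harris' inequality, for every $k$,
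$$\bar p_k\ge\bar p_{k+j}\ge\pb[\bar\tau>j,\ S_j\ge a_j]\,\pb_y[\bar\tau>k]\ge c_0\,\pb_y[\bar\tau>k]/v(y).$$
For $\eta\in(0,1)$, the Markov property at time $\tau$ now gives
$$0\le\bar p_n-p_n\le\big(\bar p_n-\bar p_{n+\lfloor\eta n\rfloor}\big)+C\,\bar p_{\lfloor\eta n\rfloor}\,\esp[v(S_\tau);\,\tau\le n,\ \tau<\bar\tau].$$
By regular variation, and since $\eta$ is arbitrary, it suffices to show that the last expectation tends to zero.

Let $l=2^i$. We first check that
\begin{equation}\label{CondMom}
\esp[(S_{2l}^*)^\g;\,\bar\tau>l]\le C\,\bar p_l\,a_l^\g.
\end{equation}
One has $S_{2l}^*\le|X_1|+\sum_{h\le i}\Delta_h$, with $\Delta_h=\max_{2^h<k\le2^{h+1}}|S_k-S_{2^h}|$. The variable $\Delta_h$ is independent of $\{\bar\tau>2^h\}$, so \eqref{Mom} gives
$$\esp[\Delta_h^\g;\,\bar\tau>l]\le C\,\bar p_{2^h}\,a_{2^h}^\g.$$
The sequence $\bar p_ka_k^\g$ is regularly varying with index $(\g-\b)/\a>0$, so these bounds grow geometrically in $h$. Then \eqref{CondMom} follows from Minkowski's inequality, or from subadditivity if $\g\le1$.

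Fix $c\in(0,\b)$. For $\eps\le1$, $x\ge0$ and $l$ large, Potter's bounds give
$$v(\eps x)\le C\,v(a_l)\big(a_l^{-c}+\eps^c(1+(x/a_l)^\g)\big).$$
Together with \eqref{CondMom}, this yields for $l\le n$
$$\esp[v(S_\tau);\,l<\tau\le2l,\ \tau<\bar\tau]\le\esp[v(2l\d S_{2l}^*);\,\bar\tau>l]\le C\big(a_l^{-c}+(l\d)^c\big).$$
Let $l_0$ be a large power of two. The sum of these bounds over dyadic $l\in[l_0,n]$ is at most $C(a_{l_0}^{-c}+(n\d)^c)$. The contribution of $\{\tau\le l_0\}$ tends to zero by dominated convergence, since $v(S_{l_0}^*)$ is integrable. It remains to let $l_0\to\infty$.
\end{proof}

\subsection{Proof of Theorem B}
Set $U_n=c_\d\,p_ne^{\La n}/\d$. We will show that
\begin{equation}\label{Ulim}
U_n\to(1-e^{-\a t})^{-\br}\qquad\mbox{whenever }\d\to0\mbox{ and }n\d\to t\in(0,\infty].
\end{equation}

Suppose first that $t<\infty$. The measure with mass $c_\d p_k$ at each point $k\d$ has Laplace transform $c_\d/F(e^{-\d q})$, which tends to $1/\Phi(-q)$ for $q>0$. By \eqref{Beta}, this measure converges vaguely to $e^{-\b x}(1-e^{-\a x})^{-\br}dx$. Since $p_k$ is non-increasing and $\La/\d\to\b$, we obtain \eqref{Ulim}.

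Suppose next that $t=\infty$. Let $T_j=\sum_{i>j}f_ie^{\La i}$. Since $F(e^\La)=0$, one has $F(ze^\La)=(1-z)\sum_jT_jz^j$, and $\varphi F=1$ becomes
\begin{equation}\label{Renew}
\sum_{j=0}^k\frac{\d\,T_j}{c_\d}\,U_{k-j}=1,\qquad k\ge0.
\end{equation}
Let $\varpi_\d$ be the measure with mass $\d T_j/c_\d$ at each point $j\d$. By Proposition \ref{Main},
$$\int e^{sx}\,\varpi_\d(dx)\to-\Phi(\b+s)/s,\qquad\Re s<\g-\b.$$
Thus $\varpi_\d$ converges weakly to a probability $\varpi$ whose Fourier transform has no real zero. The limit has no atom at the origin, because $\Phi(\b+s)/s\to0$ as $s\to-\infty$. It is then absolutely continuous, because $T_j$ is non-increasing.

For $j\le m\le k$ one has $U_{k-j}\ge e^{-\La m}U_k$, so \eqref{Renew} gives $U_k\le C$ for all $k\ge m$. By the monotonicity of $p_k$ and Helly's theorem, every sequence $\d\to0$ has a subsequence along which $x\mapsto U_{n+\lfloor x/\d\rfloor}$ converges, at the continuity points of the limit, to a bounded function $U$ on $\rl$ such that $e^{-\b x}U(x)$ is non-increasing.

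Take $k=n+\lfloor x/\d\rfloor$ in \eqref{Renew}. The terms with $k-j\le m$ sum to at most
$$C\,T_{k-m}\,\varphi(e^{-\d})\le C\,T_{k-m}/c_\d\le\frac{C}{(k-m)\d}\to0,$$
where the last inequality uses the monotonicity of $T_j$ and the bounded mass of $\varpi_\d$. Hence $U*\varpi=1$ on $\rl$. By Wiener's Tauberian theorem, $U=1$ almost everywhere, and then everywhere by monotonicity. This proves \eqref{Ulim} for $t=\infty$.

By Lemma \ref{Short},
$$\lim_{t\to0}\,\limsup_{\d\to0}\,\big|p_{\lfloor t/\d\rfloor}/\bar p_{\lfloor t/\d\rfloor}-1\big|=0.$$
Comparing \eqref{Ulim} with $\bar p_{\lfloor t/\d\rfloor}\sim t^{-\br}\bar p_m$ and letting $t\to0$, we find
$$\d/c_\d\sim\a^{\br}\,\bar p_m.$$
The first formula of Theorem B now holds along every sequence with $n\d\to t\in[0,\infty]$, by Lemma \ref{Short} if $t=0$ and by \eqref{Ulim} otherwise. It is therefore uniform in $n$. Finally,
$$\esp[\tau]=\varphi(1)=\frac1{F(1)}\sim\frac1{c_\d\Phi(0)}\qquad\mbox{with}\qquad\Phi(0)=\frac{\a\sin(\pi\rho)}{\pi},$$
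which gives the second formula.
\qed

\begin{Rem}
For symmetric bi-exponential innovations, Section 4.2 in \cite{DS} gives
$$\esp[\tau_\t]-1=\prod_{k\ge1}\frac{1-\t^{2k}}{1-\t^{2k-1}}=\frac{\Ga_{\t^2}(1/2)}{\sqrt{1-\t^2}},$$
where $\Ga_q$ is the $q$-Gamma function. This is equivalent to $\sqrt{\pi/(2\d)}$, in agreement with Theorem B. The equivalent printed in \cite{DS} differs from it by a factor $\sqrt2$.
\end{Rem}

\section{The second term for stable innovations}

In this section $X$ is as in Theorem C. Since $\La$ does not depend on the scale of $X$, we may assume
$$\esp[e^{i\xi X}]=\exp\big(-|\xi|^\a e^{i\pi\a(1/2-\rho)\,{\rm sgn}\,\xi}\big),$$
and take $L_1=X$ in law and $a_n=n^{1/\a}$. Then $b\sim\d^{-1/\a}$.

\subsection{A quasi-stationary law}
Let $K(x,B)=\pb[\t x+X\in B\cap(0,\infty)]$ be the kernel of the killed chain.

\begin{Propo}\label{QSD}
For small $\d$ there is a probability $\nu$ on $(0,\infty)$ with $\nu K=e^{-\La}\nu$. Its image $\mu_\d$ under $x\mapsto x/b$ has a density bounded by $C$, and $\mu_\d(y,\infty)\le C\phi(y)$. As $\d\to0$, $\mu_\d$ converges weakly to a probability whose moments $\mu(r)$, $-1<r<\g_1$, satisfy
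\begin{equation}\label{Mu}
\frac{\mu(\b-1)}{\mu(\b)}=\frac{\a^{1/\a}\,\Ga(1/\a)\sin(\pi\rho)}{\pi\b}\ \ \mbox{if }\a>1,\qquad
\frac{\mu(\b-\a)}{\mu(\b)}=\frac1{\Ga(1+\b)\Ga(\a\rho)}\ \ \mbox{if }\a\le1.
\end{equation}
\end{Propo}

\begin{proof}
For $0<z<e^\La$, consider the probability
$$\nu_z=\varphi(z)^{-1}\sum_{j\ge0}z^j\,\pb[\tau>j,\ Z_j\in\cdot\,].$$
It is the sum of $z\nu_zK$ and of a mass $1/\varphi(z)$ at the origin. By \eqref{Green}, as $z\uparrow e^\La$,
$$\nu_z(x,\infty)=\esp[z^{\sigma_x};\,\sigma_x<\infty]\ \uparrow\ \esp[e^{\La\sigma_x};\,\sigma_x<\infty].$$
The limit is at most $C\phi(x/b)$, by \eqref{T1} and because $\La/\d\to\b<\g$. So $\nu_z$ converges weakly to a probability $\nu$. (A formula of the same type for Rademacher innovations appears in \cite{VW}.) Since $\varphi(z)\to\infty$ and $K$ maps bounded functions to continuous ones, we get $\nu=e^\La\nu K$. In particular $\nu=e^{\La m}\nu K^m$. The chain without killing is, at time $m$, a translate of $(\sum_{j<m}\t^{\a j})^{1/\a}X$. Hence $\nu$ has a density bounded by $C/b$.

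Let $\bar L$ be the supremum process of $L$. By \eqref{Inv} and \eqref{T1}, for $y>0$,
$$\mu_\d(y,\infty)\to\int_0^\infty e^{\b t}\,d_t\,\pb[\bar L_{u(t)}>y].$$
Set $\mathcal M(r)=\esp[\bar L_1^r]$. By self-similarity, for $0<r<\g_1$,
\begin{equation}\label{MuM}
\mu(r)=\mathcal M(r)\int_0^\infty e^{\b t}\,d\big(u(t)^{r/\a}\big)=\a^{-r/\a}\,\frac{\Ga(\rho)\,\Ga(1+r/\a)}{\Ga(\rho+r/\a)}\,\mathcal M(r).
\end{equation}
Kuznetsov \cite[Theorem 7]{Kuz} proved that $\mathcal M$ has a meromorphic extension to the plane, which satisfies
\begin{align*}
\mathcal M(r)&=\frac\a\pi\,\sin\Big(\pi\Big(\rho+\frac{r-1}\a\Big)\Big)\,\Ga\Big(1-\frac r\a\Big)\,\Ga\Big(1+\frac{r-1}\a\Big)\,\mathcal M(r-1),\\
\mathcal M(r)&=\frac\a\pi\,\sin(\pi(r-\b))\,\Ga(\a-r)\,\Ga(r)\,\mathcal M(r-\a).
\end{align*}
For $\a=2$ these equations follow at once from the reflection principle.

The limit law has a bounded density, so $\mu$ is holomorphic on $\{-1<\Re r<\g_1\}$ and \eqref{MuM} extends to this strip. The first equation at $r=\b$ gives the first part of \eqref{Mu}. The second equation gives
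$$\frac{\mu(r)}{\mu(r-\a)}=\frac{\sin\pi(r-\b)}{\pi(r-\b)}\,\Ga(1+r)\,\Ga(\a-r),$$
and the second part of \eqref{Mu} follows on letting $r\to\b$.
\end{proof}

\subsection{The harmonic function of the walk}
Let $V$ be the renewal function of the descending ladder heights of $\{S_n\}$, with $V(0)=1$. The walk oscillates, so that by \cite{BD},
\begin{equation}\label{Harm}
\esp[V(x+X);\,x+X>0]=V(x),\qquad x\ge0.
\end{equation}
We need to know how far $V$ is from being homogeneous of degree $\b$. Set
$$c=\frac{\Ga(1+\a)\sin(\pi\b)}{\pi},\qquad\eta=\min(1,\a),$$
and let $\ell(x)=\log(2+x)$ if $\a=1$ and $\ell(x)=1$ otherwise.

\begin{Lemm}\label{Vlem}
The function $V$ is continuous on $[0,\infty)$ and $C^1$ on $(0,\infty)$, and $R(x)=\b V(x)-xV'(x)$ is bounded on bounded sets. There is $c_V>0$ such that, as $x\to\infty$,
$$V(x)\sim c_V\,x^\b\qquad\mbox{and}\qquad R(x)\sim c_V\,A\,x^{\b-\eta}\,\ell(x),$$
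where
$$A=\begin{cases}
\b\,|\zeta(1-1/\a)|\,\Ga(1-1/\a)\,\sin(\pi\rho)/\pi&\mbox{if }\a>1,\\
\b c/2&\mbox{if }\a=1,\\
c\,\Ga(1+\b)\,\Ga(1-\a)/(2\,\Ga(1-\a\rho))&\mbox{if }\a<1.
\end{cases}$$
\end{Lemm}

\begin{proof}
Let $g$ be the density of $X$. It is smooth, with $g$ and $g'$ bounded. As $y\to\infty$ one has $g(-y)=c\,y^{-1-\a}+O(y^{-1-2\a})$, and this expansion may be differentiated \cite{Zol}. Hence the function
$$\chi(t)=t^{-1-1/\a}g(-t^{-1/\a})$$
satisfies $\chi(0+)=c$ and $\int_0^\infty\chi=\b$. Its derivative is bounded near zero, and is $O(t^{-2-1/\a})$ at infinity.

By the Spitzer-Baxter identity, see Chapter XVIII in \cite{Feller}, for $\xi>0$,
$$\int_{[0,\infty)}e^{-\xi x}\,dV(x)=\exp\sum_{n\ge1}\frac1n\,\esp[e^{\xi S_n};S_n<0]=\exp\int_0^\infty e^{-\xi x}\,\frac{k(x)}x\,dx,$$
where $k(x)=x^{-\a}\sum_{n\ge1}\chi(nx^{-\a})$ is continuous and $k(x)\le Cx$. Differentiating in $\xi$ shows that $V$ is $C^1$ on $(0,\infty)$, with $xV'=k*dV$. In other words,
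\begin{equation}\label{Conv}
R(x)=\int_{[0,x]}w(x-y)\,dV(y),\qquad w=\b-k.
\end{equation}
Denote the fractional part by $\{\cdot\}$. Comparing the sum $k(x)$ with the integral of $\chi$, we get
$$w(x)=-x^{-\a}\int_0^\infty\{tx^\a\}\,\chi'(t)\,dt=\Big(\frac c2+o(1)\Big)\,x^{-\a},\qquad x\to\infty,$$
by the Riemann-Lebesgue lemma.

In particular $w$ is bounded and tends to zero. Since $V$ is subadditive and unbounded, \eqref{Conv} gives $R=o(V)$. Thus $V'(x)\sim\b V(x)/x$, and both $V$ and $V'$ are regularly varying. Splitting the integral \eqref{Conv} at $x/2$, we deduce
$$R(x)\sim\begin{cases}
V'(x)\int_0^\infty w&\mbox{if }\a>1,\\
V'(x)\,\frac c2\log x&\mbox{if }\a=1,\\
V(x)\,x^{-\a}\,\frac c2\int_0^1(1-y)^{-\a}\,\b y^{\b-1}dy&\mbox{if }\a<1,
\end{cases}$$
provided $\int w\ne0$ in the first case. In every case $(\log(V/x^\b))'=-R/(xV)$ is integrable at infinity, whence $V(x)\sim c_Vx^\b$.

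It remains to compute $\int w$ when $\a>1$. Set $\psi(t,x)=x^{-\a}\chi(tx^{-\a})$ and
$$w_N(x)=\int_0^N\psi(t,x)\,dt-\sum_{n=1}^N\psi(n,x).$$
A change of variable gives $\int_0^\infty\psi(t,x)\,dx=t^{1/\a-1}\,\esp[X^-]$. Therefore
$$\int_0^\infty w_N=\esp[X^-]\Big(\a N^{1/\a}-\sum_{n=1}^Nn^{1/\a-1}\Big)\to-\zeta(1-1/\a)\,\esp[X^-].$$
Moreover,
$$\int_0^\infty|w-w_N|\le\int_N^\infty\!\!\int_0^\infty|\partial_t\psi(t,x)|\,dx\,dt=C\int_N^\infty t^{1/\a-2}\,dt\to0.$$
Since $\esp[X^-]=\Ga(1-1/\a)\sin(\pi\rho)/\pi$ by \cite{Zol}, and $\zeta<0$ on $(0,1)$, the proof is complete.
\end{proof}

\subsection{Proof of Theorem C}
By \eqref{Harm} one has $KV(x)=V(\t x)$. The function $V$ is $\nu$-integrable because $\g_1>\b$, so that
$$e^{-\La}\int V\,d\nu=\int V(\t x)\,\nu(dx).$$
On the other hand, the derivative of $t\mapsto t^{-\b}V(tx)$ is $-t^{-\b-1}R(tx)$. Integrating over $[\t,1]$, we obtain the exact identity
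\begin{equation}\label{Exact}
\big(e^{\b\d-\La}-1\big)\int V\,d\nu=\int_\t^1t^{-\b-1}\Big(\int R(tx)\,\nu(dx)\Big)dt.
\end{equation}

By Lemma \ref{Vlem}, and since $\b\le\eta$, for all $y>0$ and $t\in[\t,1]$,
$$V(by)\le C\,b^\b(1+y)^\b\qquad\mbox{and}\qquad|R(tby)|\le C\,b^{\b-\eta}\ell(b)\,y^{\b-\eta}\ell(y).$$
Since $\b-\eta>-1$, these majorants are uniformly integrable for the laws $\mu_\d$, by the density and tail bounds of Proposition \ref{QSD}. Hence, uniformly in $t\in[\t,1]$,
$$\int V\,d\nu\sim c_V\,b^\b\mu(\b)\qquad\mbox{and}\qquad\int R(tx)\,\nu(dx)\sim c_V\,A\,b^{\b-\eta}\ell(b)\,\mu(\b-\eta).$$
Now \eqref{Exact} yields
$$\b\d-\La\ \sim\ A\,\frac{\mu(\b-\eta)}{\mu(\b)}\;\d^{1+\eta/\a}\,\ell(1/\d).$$
We insert \eqref{Mu} and the value of $A$, and use $\Ga(x)\Ga(1-x)=\pi/\sin(\pi x)$. The constant $A\mu(\b-\eta)/\mu(\b)$ becomes
$$\frac{\a^{1/\a}\,|\zeta(1-1/\a)|\,\sin^2(\pi\rho)}{\pi\sin(\pi/\a)},\qquad\frac1{2\pi^2},\qquad\frac{\a\,\sin(\pi\a\rho)\sin(\pi\a\br)}{2\pi\sin(\pi\a)}$$
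for $\a>1$, $\a=1$ and $\a<1$ respectively.
\qed

\begin{Rem}
(a) The restriction $\rho=1/2$ for $\a=1$ is used only to quote the functional equations of \cite{Kuz}. Theorems A and B do not need it.

(b) Consider the stationary process $\{e^{-t/\a}L_{e^t}\}$. Its values on a grid of mesh $h$ form a chain with stable innovations and $\d=h/\a$. By Theorem A, the persistence exponent per unit time of this skeleton tends, as $h\to0$, to the continuous-time value $1-\rho$. This is the dense-sampling form of the conjecture in \cite{MS}. By Theorem C, the error is of exact order $h^{1/\a}$, $h\log(1/h)$ or $h$, according as $\a>1$, $\a=1$ or $\a<1$.
\end{Rem}

\end{document}
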